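# Subsonic irrotational inviscid flow around polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no solid polyhedron, in any dimension, admits a nonzero steady irrotational flow with subsonic free stream and Mach number at most one. The same is true for bodies with concave faces and for finite cylinders at every incidence. Around systems of flat plates only uniform flow is possible.

In three dimensions the obstruction is quantitative. Every weak irrotational flow around a solid polyhedron exceeds Mach one by a fixed amount, however slow the nonzero free stream. Rounding the edges of a convex polyhedron at radius $\varepsilon$ leaves a critical Mach number of at most a power of $\varepsilon$. For a rounded box it is exactly of order $\varepsilon^{1/3}$, in every direction.

## 1. Summary

A plane profile with one sharp trailing edge carries steady subsonic irrotational flows, because the circulation can be adjusted to keep the velocity finite at the edge [1, 11]. Elling showed that additional *protruding* corners, those with fluid angle above $\pi$, tend to destroy such flows. He treated polygons at low Mach number [6], several classes of profiles with two corners [7], infinite corners [8], and piecewise analytic profiles with three or more corners [9]. Steady inviscid flow around such bodies must be rotational or must leave the uniformly subsonic regime.

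These results are planar. For bounded bodies they rest on the stream function and on the topology of its sign regions, and neither tool is available in space. Subsonic flows are known to exist around smooth three-dimensional bodies [5, 12], but we know of no corresponding nonexistence theory for bodies with edges. Local analysis cannot decide the question: a protruding edge permits an unbounded velocity, but the coefficient of the singular term may vanish.

We settle the question for all polyhedra. Theorem 1 shows that a flow with Mach number at most one is constant whenever all faces of the body are flat or concave. The dimension, the number and topology of the components, and the circulations are arbitrary. Plates of zero thickness and sonic points are allowed, and no regularity of the flow is assumed. Theorem 2 adds finite cylinders of any cross-section, whose sides may be convex.

One might hope to escape by allowing slightly supersonic speeds or by rounding the edges. We measure the cost of both in $\mathbb R^3$. Let $\alpha$ be the smallest fluid angle above $\pi$ at an edge, let $\kappa=1-\pi/\alpha$, and let $M_\infty$ be the free-stream Mach number.

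- Every weak irrotational flow, with or without shocks, has Mach number above $1+\delta$ on a set of volume at least $cM_\infty^{2/\kappa}$. The constants $c,\delta>0$ do not degenerate as $M_\infty\to0$ (Theorem 3).
- A body within distance $\varepsilon$ of a convex polyhedron admits subsonic flow only if $M_\infty\le C\varepsilon^\kappa$ (Theorem 4).
- For a rounded box this is sharp: subsonic flows exist if $M_\infty\le c\varepsilon^{1/3}$ (Theorem 5).

Theorem 1 comes from an integral identity of Bernstein type for the derivatives of the mass flux. Flat faces contribute nothing to it. Edges contribute nothing because the velocity is bounded and edges have zero capacity. Infinity contributes nothing because of conservation of mass. For the quantitative results we follow one edge singularity from the scale of the body down to the scale at which compressibility sets in, and apply the same identity there.

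Identities of this type are classical in regularity theory. See Grisvard [15] and Costabel and Dauge [4] for linear problems on polygons and polyhedra, and Maz'ya [21] and Cianchi and Maz'ya [3] for convex domains. We use them here for rigidity in nonconvex exterior domains. The exponent $1/3$ is the one that scaling suggests, and it appears in the formal and numerical study [13] of planar superfluid flow past rectangular barriers.

We do not construct transonic flows, so Theorem 3 is an a priori statement. Bodies with general convex curved faces are not classified.

## 2. Background

### 2.1 Potential flow

Consider a polytropic gas with isentropic coefficient $\gamma>1$, in units where density and sound speed equal $1$ at rest. In steady irrotational flow with velocity $v$ and speed $q=|v|$, the Bernoulli relation gives the density and the sound speed:
$$\rho(q)=\Big(1-\frac{\gamma-1}2q^2\Big)^{1/(\gamma-1)},\qquad c_s^2=\rho^{\gamma-1},\qquad q\le q_{\max}=\sqrt{\tfrac2{\gamma-1}}.$$
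The Mach number $M=q/c_s$ increases with $q$ and equals $1$ at $q_*=\sqrt{2/(\gamma+1)}$. For $q\le q_*$ it is comparable to $q$, so we state all results in terms of speeds. The equations are
$$\operatorname{curl}v=0,\qquad \operatorname{div}m=0,\qquad m=g(v):=\rho(|v|)v.$$
*Incompressible* flow is the case $g(v)=v$.

### 2.2 Monotonicity

The matrix $g'(p)=\rho\,(I-c_s^{-2}p\otimes p)$ has eigenvalues $\rho$ and $\rho c_s^{-2}(1-|p|^2/q_*^2)$. On the closed sonic ball $S=\{|p|\le q_*\}$ we therefore have
$$c\,(q_*^2-|p|^2)I\le g'(p)\le I.$$
Here and below $c,C$ denote positive constants. For $p,p'\in S$ and $p_t=p+t(p'-p)$ we have $q_*^2-|p_t|^2\ge t(1-t)|p'-p|^2$. Hence
$$(g(p')-g(p))\cdot(p'-p)\ge c|p'-p|^4\qquad(p,p'\in S).\tag{1}$$
In particular $g$ is injective on $S$.

If $|p|\le U_0<q_*$ and $p'\in S$, then $\int_0^1g'(p_t)\,dt$ is positive definite. By compactness there are $c,\delta_0>0$, depending on $U_0$, with
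$$(g(p')-g(p))\cdot(p'-p)\ge c|p'-p|^2\qquad(|p|\le U_0,\ |p'|\le q_*+\delta_0).\tag{2}$$

### 2.3 Slip condition

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and connected. Conservation of mass and the slip condition are expressed together by
$$\int_\Omega m\cdot\nabla\vartheta=0\qquad\text{for all }\vartheta\in H^1(\Omega)\text{ with bounded support}.\tag{3}$$

A *flow* is a measurable field $v$ with $|v|\le q_{\max}$ that is locally a gradient and satisfies (3) with $m=g(v)$. It is *at most sonic* if $|v|\le q_*$ almost everywhere. For an open set $O$, a flow in $\Omega\cap O$ need only satisfy (3) for $\vartheta$ supported in a compact subset of $O$.

A flow *around* a compact body is a flow in the unbounded component of its complement such that
$$v(x)\to v_\infty\quad\text{as }|x|\to\infty,\qquad U:=|v_\infty|<q_*.$$
For incompressible flows the restrictions on $|v|$ and $U$ are dropped.

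## 3. Assumptions, regularity and behaviour at infinity

We call $\Omega$ *piecewise smooth* if there is a closed *edge set* $\Sigma\subset\partial\Omega$, of locally finite $(n-2)$-dimensional Hausdorff measure, such that $\partial\Omega$ is a smooth hypersurface near each of its other points. The components of $\partial\Omega\setminus\Sigma$ are the *faces*. If a face has fluid on both sides, the sides are treated separately.

Let $\nu$ be the unit normal pointing out of the fluid, and let $\mathrm{II}(w,w')=w\cdot\partial_{w'}\nu$ for tangent vectors $w,w'$. A face is *flat or concave* if $\mathrm{II}\ge0$ on each wetted side. A *polyhedron* is any finite union of closed simplices. Its exterior is piecewise smooth with flat faces.

Compact subsets of $\Sigma$ have zero capacity (see [10, §4.7]; for $n=2$ use logarithmic cutoffs). So for each of them there are smooth functions $\chi_j$, vanishing near it, with
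$$0\le\chi_j\le1,\qquad \chi_j\to1\ \text{a.e.},\qquad \|\nabla\chi_j\|_{L^2}\to0.\tag{4}$$
Truncating $\vartheta$ and multiplying by $\chi_j$ shows that a bounded classical solution with $v\cdot\nu=0$ on the faces satisfies (3). Thus (3) imposes nothing extra at the edges.

We use the standard regularity theory of the conormal problem [18, Chapters 4 and 10], [19] in the following form.

**(R)** *Let $G$ be smooth, with $G(0)=0$ and symmetric derivative satisfying $\lambda_0I\le G'\le I$ for some $\lambda_0>0$. Let $\phi\in H^1$ solve (3) with $m=G(\nabla\phi)$ in a ball of radius $r$, or in the part of it on one side of a $C^{1,1}$ graph through the centre with slope $O(1)$ and curvature $O(1/r)$. Then $|\nabla\phi|^2\le Cr^{-n}\int|\nabla\phi|^2$ in the concentric ball of radius $r/2$. The solution is smooth in the interior, and up to the graph if the graph is smooth.*

**Proposition 1.** *For $n\ge3$, a flow around a compact body satisfies $v-v_\infty=O(|x|^{2-n})$. For $n=3$, moreover, $v-v_\infty\in L^2(\Omega)$.*

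*Proof.* Near infinity the values of $v$ lie in a ball on which $g$ agrees with a law as in (R). So $v$ is smooth there, and each component $w$ of $v-v_\infty$ solves the uniformly elliptic equation $\operatorname{div}(g'(v)\nabla w)=0$. Extend the coefficients to $\mathbb R^n$. The fundamental solution is comparable to $|x|^{2-n}$ [20], and the maximum principle gives the first claim.

Let $n=3$. Near infinity $v-v_\infty=\nabla u$. After cutting $u$ off near the body we have
$$\operatorname{div}(g'(v_\infty)\nabla u)=\operatorname{div}F+f\quad\text{in }\mathbb R^3.$$
Here $F=O((1+|x|)^{-2})$ comes from the quadratic Taylor remainder of $g$, and $f$ is bounded with compact support. By Lax–Milgram this equation has a solution $u'$ with $\nabla u'\in L^2$. After a linear change of variables, $\nabla(u-u')$ is harmonic and its means over large balls tend to zero. So it vanishes. ∎

## 4. An integral inequality

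Write $Dm$ for the Jacobian matrix, so that $Dm\,w=(w\cdot\nabla)m$.

**Proposition 2.** *Let $\Omega$ be piecewise smooth. Let $v$ be an at most sonic flow, or a bounded incompressible flow, in $\Omega\cap O$. Assume one of the following:*

*(a) all faces are flat or concave, and $\Pi=I$;*

*(b) there is a unit vector $e$ such that on each face either $\nu\equiv\pm e$ or $\nu\cdot e\equiv0$, and $\Pi=e\otimes e$.*

*Then $Dm\,\Pi$ is square integrable on the intersection of $\Omega$ with any compact subset of $O$. For $\zeta,\eta\in C_c^\infty(O)$ with $\eta\ge0$,*
$$\int_\Omega\eta\,|Dm\,\Pi|^2\le-\int_\Omega(Dm\,\Pi v)\cdot\nabla\eta,\tag{5}$$
$$\int_\Omega\zeta^2|Dm\,\Pi|^2\le4\int_\Omega|v|^2|\nabla\zeta|^2.\tag{6}$$

*Proof.* Whenever its left side is finite, (5) with $\eta=\zeta^2$ implies (6) by Cauchy–Schwarz.

*Step 1: smooth flows.* Suppose that $v$ is smooth up to the faces and that $\eta$ vanishes near $\Sigma$. We use only that $g(p)$ is a positive multiple of $p$ and that $g'$ is symmetric with $0\le g'\le I$.

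Put $X=Dm\,\Pi v$, and let $k$ run over an orthonormal basis of the range of $\Pi$. Since $\operatorname{div}m=0$ and $\nabla v_k=\partial_kv$,
$$\operatorname{div}X=\sum_k\partial_km\cdot\partial_kv=\sum_k\partial_kv\cdot g'(v)\partial_kv\ge\sum_k|g'(v)\partial_kv|^2=|Dm\,\Pi|^2.$$

On each face $\Pi v$ is tangential. Differentiating $m\cdot\nu=0$ in this direction gives
$$X\cdot\nu=-\rho\,\mathrm{II}(v,\Pi v).$$
In case (a) this is nonpositive. In case (b) it vanishes: either $\Pi v=0$ on the face, or $\nu\cdot e\equiv0$ and hence $\mathrm{II}(e,\cdot)=0$. Integration by parts gives (5).

*Step 2: weak flows, away from the edges.* In the incompressible case (R) and Step 1 suffice. In the compressible case, extend $f(q)=q\rho(q)$ from $[0,q_*]$ to $[0,\infty)$ by $f'(q)=\min(q-q_*,1)$ for $q>q_*$. The law $G(p)=f(|p|)p/|p|$ equals $g$ on $S$ and is strictly monotone. It satisfies $0\le G'\le I$ and $G(p)\cdot p\ge c|p|^2$.

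Let $\widetilde G_j$ be its mollification by a radial kernel at scale $1/j$, and set $G_j(p)=(1-1/j)\widetilde G_j(p)+p/j$. These laws satisfy the assumptions of (R) and of Step 1, and
$$|G_j(p)-G(p)|\le C(1+|p|)/j.$$

Take a small ball centred on $\overline\Omega$, with closure in $O\setminus\Sigma$. Let $\omega$ be the ball if it is interior, and otherwise its part on one wetted side of the face. Write $v=\nabla\phi$ in $\omega$. By convex minimization there is a solution $\phi_j$ for the law $G_j$ that equals $\phi$ on the spherical boundary and satisfies the natural condition on the face. Put $v_j=\nabla\phi_j$ and $m_j=G_j(v_j)$.

Testing both equations with $\phi_j-\phi$ gives
$$\int_\omega G_j(v_j)\cdot(v_j-v)=0=\int_\omega G(v)\cdot(v_j-v).$$
The first equality bounds $v_j$ in $L^2$ for large $j$. Consequently
$$\int_\omega(G(v_j)-G(v))\cdot(v_j-v)\to0.$$
Since $v$ is bounded and $G$ is strictly monotone and coercive, for each $t>0$ the integrand is at least $c_t|v_j-v|^2$ wherever $|v_j-v|\ge t$. Hence $v_j\to v$ and $m_j\to m$ in $L^2(\omega)$.

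By (R) and Step 1, the pair $(v_j,m_j)$ satisfies (5) and (6) on $\omega$ for cutoffs supported in the ball. So $Dm_j\Pi\rightharpoonup Dm\,\Pi$ in $L^2$ away from the sphere, and (5) passes to the limit. As (5) is linear in $\eta$, a partition of unity gives it for every $\eta$ vanishing near $\Sigma$.

*Step 3: edges.* Apply (6) to $\zeta\chi_j$. By (4), the boundedness of $v$ and Fatou's lemma, (6) holds for $\zeta$. This gives the asserted integrability. Now apply (5) to $\eta\chi_j$. The term containing $\nabla\chi_j$ is at most $C\|\nabla\chi_j\|_{L^2}$, which tends to zero. ∎

## 5. Nonexistence for flat or concave faces

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be piecewise smooth with flat or concave faces. Let $v$ be an at most sonic flow or a bounded incompressible flow in $\Omega$. Then $v$ is constant in each of the following cases:*

*(i) $v$ is a flow around a compact body;*

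*(ii) more generally, $\mathbb R^n\setminus\Omega$ is bounded, and for some vector $v_\infty$*
$$\liminf_{R\to\infty}R^{-2}\int_{R<|x|<2R}|v-v_\infty|^2=0;\tag{7}$$

*(iii) $|\Omega\cap B_R|=O(R^2)$ as $R\to\infty$.*

*If in addition $\mathbb R^n\setminus\Omega$ is bounded and has interior points, then $v=0$.*

*Proof.* Case (i) implies (7), directly if $n=2$ and by Proposition 1 if $n\ge3$.

Assume (ii). For large $R$ choose $\zeta\in C_c^\infty(B_{2R})$ with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le C/R$, and put $\eta=\zeta^2$. Then $\nabla\eta$ is supported away from the body, so (3) gives
$$\int_\Omega(Dm\,\Pi v_\infty)\cdot\nabla\eta=-\int_\Omega m\cdot\nabla(\Pi v_\infty\cdot\nabla\eta)=0.$$
We may therefore replace $v$ by $v-v_\infty$ on the right of (5). By Cauchy–Schwarz,
$$\int_{\Omega\cap B_R}|Dm\,\Pi|^2\le CR^{-2}\int_{R<|x|<2R}|v-v_\infty|^2.\tag{8}$$
Here $\Pi=I$, so (7) gives $Dm=0$.

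In case (iii), take $\zeta=1$ on $B_R$, $\zeta=\log(R^2/|x|)/\log R$ for $R<|x|<R^2$, and $\zeta=0$ elsewhere. This Lipschitz function is admissible in (6) by approximation. Summation over dyadic shells gives $\int_\Omega|\nabla\zeta|^2=O(1/\log R)$. Again $Dm=0$.

Thus $m$ is constant, and so is $v$ by injectivity. For constant $m$, equation (3) says that the indicator function of $\Omega$ is invariant under translations along $m$. If the complement is bounded and has positive volume, this forces $m=0$. ∎

**Example.** There is no nonzero at most sonic flow around a cube, a tetrahedron, a polyhedral ring, or any finite collection of solid polyhedra, whatever their orientation. A system of flat plates with piecewise smooth outlines, such as discs or delta wings, admits a nonzero flow exactly when the free stream is parallel to every plate, and then the flow is uniform.

Case (iii) needs no condition on $v$ at infinity. It covers all planar polygonal domains, and all polyhedral ducts in $\mathbb R^3$ with finitely many prismatic ends.

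**Theorem 2.** *Let $A$ be the closure of a bounded planar domain whose boundary consists of finitely many smooth arcs, and let $H>0$. Every at most sonic flow, and every bounded incompressible flow, around $A\times[0,H]\subset\mathbb R^3$ is zero.*

*Proof.* Case (b) of Proposition 2 holds with $e=e_3$, and the derivation of (8) is unchanged. With Proposition 1 it gives $\partial_3m=0$. Every fluid point is joined to infinity by a vertical ray in the fluid. So $m=g(v_\infty)$ almost everywhere, and we conclude as before. ∎

This includes circular cylinders of finite length and rectangular wings with flat tips, at every angle of attack and yaw.

## 6. Edge singularities

From now on $n=3$, and $P$ is a *solid polyhedron*. By this we mean a nonempty polyhedron whose complement $\Omega$ is a simply connected Lipschitz domain. Constants may depend on $P$ and $\gamma$.

Near a boundary point, taken as origin, $\Omega$ coincides with a Lipschitz cone $K$. Up to rigid motions only finitely many cones occur. Put
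$$K_r=K\cap B_r,\qquad [w]_r=\Big(r^{-3}\int_{K_r}|w|^2\Big)^{1/2}.$$

An $H^1$ harmonic function on $K_r$ with zero Neumann data on $\partial K$ is a sum of homogeneous ones. Their degrees $\mu\ge0$ are such that $\mu(\mu+1)$ is a Neumann eigenvalue of $K\cap\mathbb S^2$. Their gradients are orthogonal in every $L^2(K_t)$, and a term of degree $\mu$ has $[\nabla h]_t$ proportional to $t^{\mu-1}$.

For a wedge of angle $\beta$, separation of variables gives the degrees $j\pi/\beta+k$ with integers $j,k\ge0$. If $\beta\le\pi$, none of them lies in $(0,1)$. If $\pi<\beta<2\pi$, exactly one does, and it is simple. Write the wedge as $0<\arg\xi<\beta$, with $\xi$ a complex coordinate perpendicular to the edge. The corresponding function is
$$s=c_\beta\operatorname{Re}\xi^{1-\lambda},\qquad \lambda=1-\pi/\beta\in(0,\tfrac12),$$
normalized so that $[\nabla s]_r=r^{-\lambda}$.

For a field $v$ in such a wedge define
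$$a(r)=r^{2\lambda-3}\int_{K_r}v\cdot\nabla s,\qquad d(r)=r^\lambda[v-a(r)\nabla s]_r.$$
Thus $a(r)\nabla s$ is the orthogonal projection of $v$ onto $\nabla s$, and $r^\lambda[v]_r\le|a(r)|+d(r)$. For an incompressible flow $a(r)$ is independent of $r$. We call it the *singular coefficient* at the edge point.

**Lemma 3.** *Let $v=\nabla\phi$ and $m$ belong to $L^2(K_{2r})$, and let $m$ satisfy (3) in $K\cap B_{2r}$. Put $b(r)=[m-v]_r$.*

*(a) If all positive degrees of $K$ are at least $2/3$, then*
$$[v]_{r/2}\le2^{1/3}[v]_r+3b(r).\tag{9}$$

*(b) If $K$ is a protruding wedge, then*
$$|a(r/2)-a(r)|\le4r^\lambda b(r),\qquad d(r/2)\le2^{-\lambda}d(r)+4r^\lambda b(r).\tag{10}$$

*Proof.* Let $h$ minimize the Dirichlet integral on $K_r$ subject to $h=\phi$ on the spherical boundary. Then $[\nabla h]_r\le[v]_r$. Testing with $\phi-h$ gives
$$\int_{K_r}|v-\nabla h|^2=\int_{K_r}(v-m)\cdot(v-\nabla h).$$
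Hence $[v-\nabla h]_r\le b(r)$ and $[v-\nabla h]_{r/2}\le3b(r)$. By the expansion above, $\nabla h$ satisfies (9) and (10) without the error terms. The triangle inequality finishes the proof. ∎

We also need Meyers' higher integrability estimate. In the setting of Lemma 3, suppose that $m\cdot v\ge c|v|^2-f^2$ and $|m|\le C|v|+f$ for a bounded function $f\ge0$. Then there is $\sigma\in(0,1]$, depending only on $K,c,C$, with
$$\big[|v|^{1+\sigma}\big]_r\le C'[v]_{2r}^{1+\sigma}+C'[f^{1+\sigma}]_{2r}.\tag{11}$$
This is the usual consequence of Caccioppoli's inequality and Gehring's lemma [14, Chapter V]. Bi-Lipschitz flattening and even reflection reduce it to the interior case.

**Proposition 4.** *Let $v$ be a possibly unbounded incompressible flow in $\Omega$ with $v-e\in L^2(\Omega)$, where $|e|=1$. Then its singular coefficient is nonzero at some interior point of a protruding edge.*

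*Proof.* Suppose not. At every interior point of an edge, the expansion of the potential then contains no degree in $(0,1)$. So $[v]_r$ is nondecreasing in $r$, and is bounded as $r\to0$, locally uniformly along the open edge. At distance $t$ from the edge, the mean value inequality, with reflection in a face if necessary, gives $|v|\le C[v]_{2t}$ with the nearest edge point as centre. Hence $q=|v|$ is locally bounded away from the vertices.

By Proposition 2, $Dv$ is locally square integrable up to the boundary away from the vertices, and
$$\int\eta|Dv|^2\le-\int q\nabla q\cdot\nabla\eta.$$
By density this holds for nonnegative $\eta\in H^1(\Omega)$ whose support is bounded and avoids the vertices. Since $Dv$ is symmetric and trace-free, we have the classical inequality $|Dv|^2\ge\frac32|\nabla q|^2$.

The harmonic field $v-e\in L^2$ tends to zero at infinity, so $\{q>64\}$ is bounded. Take
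$$\eta=\zeta^2F(q),\qquad F(q)=q^{-3/2}(q^{1/6}-2)_+.$$
Here $\zeta$ vanishes within distance $r$ of the vertices, equals $1$ outside their $2r$-neighbourhood $W_r$, and satisfies $|\nabla\zeta|\le C/r$. For $q>64$ we have $\frac32F+qF'=\frac16q^{-4/3}$ and $qF\le q^{-1/3}$. The inequalities of Cauchy–Schwarz and Hölder give
$$\int_{\{q>64\}}\zeta^2q^{-4/3}|\nabla q|^2\le144\int q^{2/3}|\nabla\zeta|^2\le C\Big(\int_{\Omega\cap W_r}q^2\Big)^{1/3}.$$
The right side tends to zero with $r$. So $(q-64)_+$ is constant, hence zero. Now $v$ is bounded and Theorem 1 gives $v=0$, contradicting $|e|=1$. ∎

## 7. Nonexistence for slightly supersonic flow

Let $\alpha$ be the smallest fluid angle among the protruding edges of $P$, and put
$$\kappa=1-\pi/\alpha\in(0,\tfrac12).$$

We treat supersonic zones and modifications of the body together, as sets on which the relation $m=g(v)$ is disregarded. Fix $\Lambda<\infty$. An *$(\varepsilon,\delta)$-flow* is a pair of fields $(v,m)$ on $\Omega$, both bounded by $\Lambda$, such that:

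- $v$ is a gradient and $m$ satisfies (3);
- $v-v_\infty\in L^2(\Omega)$ for a vector $v_\infty$ with $U=|v_\infty|<q_*$;
- $|v|\le q_*+\delta$ and $m=g(v)$ outside a set
$$E=\{x\in\Omega:\operatorname{dist}(x,P)<\varepsilon\}\cup E',\qquad |E'|\le\varepsilon^2.$$

The next lemma is a variant of the known subsonic-sonic compactness [2, 16].

**Lemma 5.** *Let $v_j=\nabla\phi_j$ and $m_j$ be uniformly bounded on $\Omega$ or on $K_1$, with $m_j$ satisfying (3) there. Suppose that $m_j=g(v_j)$ and $|v_j|\le q_*+\delta_j$ outside sets whose measure tends to zero, and that $\delta_j\to0$. Then a subsequence of $v_j$ converges almost everywhere to an at most sonic flow.*

*Proof.* After adding constants and passing to a subsequence, $v_j\rightharpoonup v=\nabla\phi$ weakly-$*$ and $\phi_j\to\phi$ locally uniformly. Let $w_j$ be the nearest-point projection of $v_j$ onto $S$. Then $v_j-w_j\to0$ and $m_j-g(w_j)\to0$ in $L^2_{\rm loc}$, and $v\in S$ by convexity.

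For an interior cutoff $\eta\ge0$,
$$\int\eta\,m_j\cdot(v_j-v)=-\int(\phi_j-\phi)\,m_j\cdot\nabla\eta\to0.$$
So $\int\eta\,(g(w_j)-g(v))\cdot(w_j-v)\to0$. By (1), along a subsequence $v_j\to v$ and $m_j\to g(v)$ almost everywhere. Dominated convergence gives (3). ∎

**Proposition 6.** *There is no sequence of $(\varepsilon_j,\delta_j)$-flows with $\varepsilon_j>0$, $\delta_j\to0$ and $U_j/\varepsilon_j^\kappa\to\infty$ for which either $\sup U_j<q_*$ or all $\delta_j=0$.*

*Proof.* Assume there is such a sequence. We pass to subsequences freely and often omit $j$. Since $U$ is bounded, $\varepsilon\to0$. Since $\kappa<\frac12$, we have $|E|\le C\varepsilon=o(U^2)$.

*Step 1: energy.* Let $\Omega_0$ be the intersection of $\Omega$ with a large fixed ball. For a test function $\vartheta$,
$$\int_\Omega(m-g(v_\infty))\cdot\nabla\vartheta=-\int_{\partial\Omega}\vartheta\,g(v_\infty)\cdot\nu\le CU\|\nabla\vartheta\|_{L^2(\Omega_0)},$$
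by $\int_{\partial\Omega}\nu=0$ and the trace and Poincaré inequalities.

The field $v-v_\infty$ is an $L^2$ limit of such gradients: subtract from its potential the mean over $R<|x|<2R$, and cut off in that shell. Also $m-g(v_\infty)\in L^2$. Therefore
$$\int_\Omega(m-g(v_\infty))\cdot(v-v_\infty)\le CU\|v-v_\infty\|_{L^2(\Omega_0)}.\tag{12}$$

*Step 2: $U_j\to0$.* The right side of (12) is bounded, and $E$ contributes $O(|E|)$ to the left side. So (1) or (2) gives $\int_\Omega|v-v_\infty|^4\le C$.

Suppose $v_{\infty,j}\to\bar v_\infty\ne0$. Lemma 5 and Fatou's lemma give an at most sonic flow $\bar v$ with $\bar v-\bar v_\infty\in L^4(\Omega)$. By Hölder's inequality the quantity in (7) is $O(R^{-1/2})$. Theorem 1 gives $\bar v=0$, so $\bar v_\infty=0$, a contradiction.

*Step 3: choice of an edge point.* Now (2) applies in both cases. With (12) and $|E|=o(U^2)$ it gives $\|v-v_\infty\|_{L^2}\le CU$. So $v_j/U_j$ converges weakly in $L^2$ on bounded sets to a gradient $v_0$ with $v_0-e\in L^2(\Omega)$ and $|e|=1$.

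We have $|m-v|\le C\min(|v|,|v|^2)+C1_E$. Thus on bounded sets $(m-v)/U$ is bounded in $L^2$ and tends to zero in $L^1$, hence weakly in $L^2$. It follows that $v_0$ is an incompressible flow.

By Proposition 4 its singular coefficient is nonzero somewhere on a protruding edge. The exponent $\lambda$ of this edge satisfies $\kappa\le\lambda<\frac12$. The coefficient is continuous along the edge, by its integral formula. Choose a nondegenerate compact segment $J$ on which it does not vanish, and $r_0>0$ such that $\Omega$ is a wedge in $B_{2r_0}(x)$ for all $x\in J$.

Project Lebesgue measure on $E_j'$ to the line containing $J$. The weak-type maximal inequality on that line gives a point $x_j\in J$ with
$$|E_j'\cap B_r(x_j)|\le C\varepsilon_j^2r\qquad\text{for all }r>0.$$
The same volume is at most $Cr^3$, and hence at most $C\varepsilon_jr^2$. The rest of $E_j$ lies within $\varepsilon_j$ of finitely many planes. Therefore
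$$|E_j\cap B_r(x_j)|\le C\varepsilon_jr^2.\tag{13}$$
We may assume that $x_j$ converges in $J$. With $x_j$ as origin, weak convergence then gives $a(r_0)/U\to a_*\ne0$.

*Step 4: descent through the scales.* Apply (11) with $f=C1_E$. Since $|m-v|\le C|v|^{1+\sigma}+C1_E$, (13) gives
$$b(r)\le C[v]_{2r}^{1+\sigma}+C(\varepsilon/r)^{1/2}\qquad(r\le r_0).$$
Put $r_k=2^{-k}r_0$ and $\tau_k=Ur_k^{-\lambda}$, the speed expected at scale $r_k$. Normalize by
$$a_k=\frac{a(r_k)}U,\qquad d_k=\frac{d(r_k)}U,\qquad N_k=\frac{[v]_{r_k}}{\tau_k},\qquad b_k=\frac{b(r_k)}{\tau_k}.$$
Then $N_k\le|a_k|+d_k$, and for $k\ge0$,
$$|a_{k+1}-a_k|\le4b_k,\qquad d_{k+1}\le2^{-\lambda}d_k+4b_k,\tag{14}$$
$$b_k\le CN_{k-1}^{1+\sigma}\tau_k^\sigma+C(\varepsilon/r_k)^{1/2}\tau_k^{-1}.\tag{15}$$
By Step 3 there is $L$, independent of $j$, with $N_{-1}\le L$ and $|a_0|+d_0\le L-1$.

Fix a small $\tau>0$, and let $\ell$ be the first index with $\tau_\ell\ge\tau$. As $j\to\infty$ we have $\ell\to\infty$, eventually $\tau\le\tau_\ell\le2\tau$, and
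$$\varepsilon/r_\ell=(\tau_\ell\,\varepsilon^\lambda/U)^{1/\lambda}\to0,$$
because $\varepsilon^\lambda\le\varepsilon^\kappa=o(U)$.

Both $\tau_k^\sigma$ and $r_k^{-1/2}\tau_k^{-1}$ grow geometrically in $k$, since $0<\lambda<\frac12$. So if $k\le\ell$ and $N_i\le L$ for $i<k$, then (15) gives
$$\sum_{i=0}^kb_i\le CL^{1+\sigma}\tau^\sigma+o(1).$$
For small $\tau$ and large $j$ this is at most $\frac18$, and (14) gives $|a_{k+1}|+d_{k+1}\le L$. By induction these bounds hold up to $k=\ell$. Summing (14), we obtain
$$|a_\ell-a_*|+d_\ell\le C\tau^\sigma+o(1),$$
with $C$ independent of $\tau$.

Consider the rescaled fields $v_j(x_j+r_\ell y)$ and $m_j(x_j+r_\ell y)$ on $K_1$. By (13) their exceptional sets have volume $O(\varepsilon/r_\ell)\to0$. Lemma 5 yields an at most sonic flow $V_\tau$ in $K_1$ and a number $t_\tau=\lim\tau_\ell\in[\tau,2\tau]$ with
$$\|V_\tau/t_\tau-a_*\nabla s\|_{L^2(K_1)}\le C\tau^\sigma.\tag{16}$$

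*Step 5: contradiction.* By (6) and (16), the fields $g(V_\tau)/t_\tau$ are bounded in $H^1(K_{1/2})$. As $\tau\to0$ we have $\rho(|V_\tau|)\to1$ in measure, so these fields converge in $L^2$ to $a_*\nabla s$. Thus $\nabla s\in H^1(K_{1/2})$. But $|D^2s|$ is a positive multiple of $|\xi|^{-1-\lambda}$, which is not square integrable at the edge. ∎

**Theorem 3.** *Let $P$ be a solid polyhedron and let $U_0<q_*$. There are $c,\delta>0$ such that every flow around $P$ with $U\le U_0$ satisfies*
$$\big|\{|v|>q_*+\delta\}\big|\ge c\,U^{2/\kappa}.$$

*Proof.* Otherwise there are flows with $0<U_j\le U_0$ and
$$\big|\{|v_j|>q_*+1/j\}\big|<j^{-2}U_j^{2/\kappa}.$$
By Proposition 1 and simple connectedness they are $(\varepsilon_j,1/j)$-flows, with $\varepsilon_j=U_j^{1/\kappa}/j$ and $\Lambda=q_{\max}$. This contradicts Proposition 6. ∎

No entropy condition is used. For a cube the lower bound is $cU^6$.

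## 8. Nonexistence and existence for rounded edges

Let $T$ be an orientation-preserving bi-Lipschitz map of $\Omega$ onto another domain. We pull back a potential and a mass flux by
$$\tilde v=\nabla(\phi\circ T),\qquad \tilde m=(\det DT)\,(DT)^{-1}\,m\circ T.\tag{17}$$
By change of variables, the second formula preserves (3).

**Theorem 4.** *Let $P$ be a convex solid polyhedron with $0$ in its interior. There is $C$ with the following property. Let $0<\varepsilon\le\frac12$, and let $\mathcal B$ be any compact body with*
$$(1-\varepsilon)P\subset\mathcal B\subset(1+\varepsilon)P.$$
*Then every at most sonic flow around $\mathcal B$ has $U\le C\varepsilon^\kappa$.*

*Proof.* Write the points of $\Omega$ as $ty$ with $y\in\partial P$ and $t>1$. Define $T_\pm$ by mapping $t\in[1,1+2\varepsilon]$ affinely and increasingly onto $[1\pm\varepsilon,1+2\varepsilon]$, leaving $y$ and larger $t$ unchanged. These maps take $\Omega$ onto the complements of $(1\pm\varepsilon)P$ and are bi-Lipschitz uniformly in $\varepsilon$.

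Outside $(1+\varepsilon)P$ the flow has a potential, which we pull back by $T_+$. Extend the mass flux by zero outside the fluid. It then satisfies (3) in the complement of $(1-\varepsilon)P$, and we pull it back by $T_-$.

The resulting pair is uniformly bounded and agrees with $(v,m)$ outside $(1+2\varepsilon)P$. By Proposition 1 it is a $(C'\varepsilon,0)$-flow. So Proposition 6 shows that $U/\varepsilon^\kappa$ is bounded. ∎

**Example.** Nonexistence also occurs without any edges. Convex polyhedra are dense among convex bodies in the Hausdorff metric. By Theorem 4, for each $k$ the convex bodies admitting no at most sonic flow with $U>1/k$ contain a dense open set. Hence a generic convex body, in the sense of Baire, admits no at most sonic flow with $v_\infty\ne0$. By Klee's theorem [17], a generic convex body is also $C^1$ and strictly convex.

To prove sharpness for a box, we need to know that its vertices are no more singular than its edges.

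**Lemma 7.** *All positive degrees of $K=\mathbb R^3\setminus[0,\infty)^3$ are at least $2/3$.*

*Proof.* Let $f$ be a nonconstant Neumann eigenfunction on $K\cap\mathbb S^2$. We must show that its eigenvalue is at least $10/9$.

If $f$ is invariant under all coordinate permutations, it is a Neumann eigenfunction of the convex spherical triangle $\{x>y>z,\ z<0\}$. On a convex subdomain of a hemisphere of $\mathbb S^2$, every positive Neumann eigenvalue is at least $2$ [21, §3].

Otherwise, after antisymmetrizing and relabelling, we may assume that $f$ is odd under $x\leftrightarrow y$. On $\omega=K\cap\mathbb S^2\cap\{x>y\}$ consider
$$h=\operatorname{Re}(x+iy)^{2/3},\qquad -3\pi/4<\arg(x+iy)<\pi/4.$$
It is positive and satisfies $-\Delta_{\mathbb S^2}h=\frac{10}9h$. Away from the plane $x=y$, the boundary of $\omega$ lies in $\{y=0,\ x>0\}\cup\{z=0\}$, where the normal derivative of $h$ vanishes.

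For Lipschitz $w$ vanishing near $x=y$, testing the equation with $w^2/h$ gives
$$\int_\omega|\nabla w|^2-\frac{10}9\int_\omega w^2=\int_\omega h^2|\nabla(w/h)|^2\ge0.$$
The odd function $f$ is an $H^1(\omega)$ limit of such $w$, which proves the claim. ∎

**Theorem 5.** *Let $P$ be a rectangular box and let $\mathcal B_\varepsilon=\{x:\operatorname{dist}(x,P)\le\varepsilon\}$. There are $c,C>0$ such that for all small $\varepsilon>0$ and every subsonic $v_\infty$:*

*(a) if $U>C\varepsilon^{1/3}$, there is no at most sonic flow around $\mathcal B_\varepsilon$;*

*(b) if $U\le c\varepsilon^{1/3}$, there is a flow around $\mathcal B_\varepsilon$ with $|v|\le q_*/2$ everywhere.*

*Proof.* Centre $P$ at the origin. Part (a) is Theorem 4 with $\alpha=3\pi/2$.

For (b), assume first only that $0<U\le\varepsilon^{1/3}$, and let $\Omega_\varepsilon=\mathbb R^3\setminus\mathcal B_\varepsilon$. Choose a law $G$ as in (R) that equals $g$ for $|p|\le q_*/2$. In the Hilbert space $\{u\in L^6(\Omega_\varepsilon):\nabla u\in L^2\}$, solve
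$$\int_{\Omega_\varepsilon}\big(G(v_\infty+\nabla u)-G(v_\infty)\big)\cdot\nabla\vartheta=-\int_{\partial\Omega_\varepsilon}\vartheta\,G(v_\infty)\cdot\nu\quad\text{for all }\vartheta.$$
By strong monotonicity a solution exists, with $\|\nabla u\|_{L^2}\le CU$ uniformly in $\varepsilon$. Put $v=v_\infty+\nabla u$. Then $m=G(v)$ satisfies (3), and (R) applied to $u$ shows that $v\to v_\infty$. It suffices to prove
$$\sup|v|\le CU\varepsilon^{-1/3},\tag{18}$$
since then $|v|\le q_*/2$ and $G(v)=g(v)$ for $U\le c\varepsilon^{1/3}$.

*Transfer to the sharp box.* The radial functions of $P$ and $\mathcal B_\varepsilon$ are uniformly Lipschitz and differ by $O(\varepsilon)$. Radial interpolation therefore gives uniformly bi-Lipschitz maps $T:\Omega\to\Omega_\varepsilon$ that equal the identity outside a layer $E$ of width $C\varepsilon$. The fields (17) satisfy
$$\tilde m\cdot\tilde v\ge c|\tilde v|^2,\qquad |\tilde m|\le C|\tilde v|,\qquad |\tilde m-\tilde v|\le C|\tilde v|^{1+\sigma}+C|\tilde v|1_E,$$
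where $\sigma$ is the exponent in (11) with $f=0$.

Suppose that $\Omega$ agrees in $B_{2r_0}(x)$ with its cone at $x\in\partial P$. By (11) and Hölder's inequality, with $\sigma'=\sigma/(2+2\sigma)$,
$$b(r)\le C\big([\tilde v]_{2r}^\sigma+(\varepsilon/r)^{\sigma'}\big)[\tilde v]_{2r}\qquad(r\le r_0).$$
Inequality (9) applies to every cone of the box, by Lemma 7 at the vertices. With $r_k=2^{-k}r_0$ and $N_k=r_k^{1/3}[\tilde v]_{r_k}/U$, and using $U\le\varepsilon^{1/3}$, it becomes
$$N_{k+1}\le N_k+C\Big(N_{k-1}^\sigma(\varepsilon/r_k)^{\sigma/3}+(\varepsilon/r_k)^{\sigma'}\Big)N_{k-1}.$$

Suppose $N_{-1},N_0\le L$. If $C_L$ is large enough, summing the geometric series shows inductively that $N_k\le2L$ as long as $r_k\ge C_L\varepsilon$. The remaining scales down to $\varepsilon$ cost only a constant factor. So a bound
$$r^{-3}\int_{\Omega\cap B_r(x)}|\tilde v|^2\le CU^2r^{-2/3}\tag{19}$$
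at $r=2r_0$ implies the same bound, with a larger constant, for $\varepsilon\le r\le2r_0$.

*Vertices, edges and faces.* For $r$ of order one, (19) follows from the energy bound. Hence it holds at the vertices for $\varepsilon\le r\le1$.

Let $x$ be an edge point at distance $t$ from the nearest vertex. For $r\ge\max(ct,\varepsilon)$, (19) follows by inclusion in a comparable ball about that vertex. For $\varepsilon\le r<ct$ it follows from the iteration in the wedge at $x$. The same argument, with $t$ the distance to the nearest edge, covers points on the faces. Thus (19) holds uniformly for $x\in\partial P$ and $\varepsilon\le r\le1$.

*Conclusion.* The surface $\partial\Omega_\varepsilon$ is $C^{1,1}$ with curvature at most $1/\varepsilon$. So (19) with $r=C\varepsilon$ and (R) give $|v|\le CU\varepsilon^{-1/3}$ near it. The components of $v$ solve $\operatorname{div}(G'(v)\nabla v_k)=0$ and tend to those of $v_\infty$. The maximum principle now gives (18). ∎
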